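\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

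\begin{document}
\title[Locally stationary functional time series at all lags]{Locally stationary functional time series at all lags: the exact range of the Gaussian approximation and a test for second-order stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial sum processes of the mean and of the first $H$ lagged products of a locally stationary functional time series of length $T$ are known to be asymptotically Gaussian for fixed $H$. It is shown that, for a non-degenerate series, they admit a joint Gaussian coupling with vanishing mean squared error, uniformly in time and lag, if and only if $H=o(T)$. Four moments and summable physical dependence suffice, as does a classical strong mixing condition. Summability of all cumulants does not suffice for any $H$ growing faster than $\log T$. Under stronger moment and mixing assumptions, a multiplier bootstrap is shown to be valid for the maximum of the cumulative sum statistics over all lags $0,\dots,T-1$. This yields a test without a lag cutoff that is consistent against every fixed deviation from second-order stationarity.
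\end{abstract}

\maketitle

\section{Introduction}

Many methods for functional time series require that the mean and the autocovariance operators do not change over time. Tests of this hypothesis against locally stationary alternatives were developed in the frequency domain by \citet{AvD} and \citet{vDCD}, and in the time domain by \citet{BDH}, henceforth BDH. The main theorem of BDH (Theorem~3.4; we use the numbering of the arXiv version) concerns the partial sum processes of the observations and of their products at lags $0,\dots,H$. It gives joint weak convergence in $L^2$ to a Gaussian limit, under Lipschitz local stationarity and with moments and summable cumulants of all orders. The number $H$ is fixed, so the resulting bootstrap test cannot detect changes that occur only at higher lags.

Other work has addressed either the assumptions or the number of lags. \citet{HR} prove an invariance principle and bootstrap consistency in Banach spaces. They assume $2+\kappa$ moments, a Lipschitz filter, physical dependence coefficients with $\sum_k k\delta(k)<\infty$ and an entropy condition. For lagged products this means more than four moments, and the theorem does not treat a growing $H$. For real stationary series, \citet{XW} find the limit laws of the maximum and of the sum of squares of $O(T^\eta)$ centred sample autocovariances, $\eta<1$, and note that their method does not give the law of the maximum over all lags. Particular statistics with a growing maximal lag are also studied by \citet{HL}, for covariance stationarity of real series, and by \citet{BDW}, for functional white noise. High-dimensional Gaussian approximations \citep{MS,LYZ,BD} rest on the decay of dependence of the whole vector, whereas the vector of lagged products has memory of length $H$ even for independent data.

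In the present paper we determine how far $H$ may grow. There are three results.
\begin{enumerate}
\item For every $H=o(T)$, the partial sum processes can be coupled with the Gaussian limit of BDH so that the mean squared uniform distance tends to zero, uniformly over the lags. Four moments and $\sum_k\delta(k)<\infty$ are enough, and no rate of local stationarity is needed. For every non-degenerate series in our class, no Gaussian coupling of this kind exists beyond this range (Theorem~\ref{theo:main}).
\item Our assumptions cover the mixing condition through which BDH verify their cumulant condition, but not the cumulant condition itself. This is unavoidable: under the latter, the coupling can fail for any prescribed $H$ with $H/\log T\to\infty$ (Proposition~\ref{prop:cum}).
\item For maxima of cumulative sum (CUSUM) statistics the barrier $H=o(T)$ disappears. In the mixing setting of BDH, and with no condition on eigenvalues or on the smoothness of the curves, a multiplier bootstrap is valid jointly for all lags up to $T-1$ (Theorem~\ref{theo:boot}).
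\end{enumerate}

The first result rests on a dimension-free inequality. The squared Wasserstein distance between the terminal value of a continuous martingale and $\Nc(0,\Sigma)$ is at most the expected trace norm of the difference between its bracket and $\Sigma$ (Lemma~\ref{lem:app}).

Section~\ref{sec:math} fixes the notation. The results are stated in Section~\ref{sec:res} and illustrated in Section~\ref{sec:ex}. All proofs are given in Section~\ref{sec:proofs}.

\section{Mathematical preliminaries}\label{sec:math}

\subsection{Random elements in Hilbert spaces}
All Hilbert spaces are real and separable, with norm $\|\cdot\|$, and $\|V\|_q=(\E\|V\|^q)^{1/q}$. Tensor products carry the Hilbert--Schmidt norm, so that $L^2([0,1])\otimes L^2([0,1])=L^2([0,1]^2)$. We put $\cov(V,V')=\E[(V-\E V)\otimes(V'-\E V')]$. The trace norm $\|\cdot\|_{\tr}$ satisfies
\begin{equation}\label{eq:tr}
\E\|V\otimes V-V'\otimes V'\|_{\tr}\le\|V-V'\|_2(\|V\|_2+\|V'\|_2).
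\end{equation}
For the Wasserstein distance $\Wc$ of order two, the inequality of \citet{PS} gives
\begin{equation}\label{eq:ps}
\Wc^2\big(\Nc(0,\Sigma),\Nc(0,\Sigma')\big)\le\|\Sigma^{1/2}-\Sigma'^{1/2}\|^2\le\|\Sigma-\Sigma'\|_{\tr}.
\end{equation}
Let $\alpha(\Fc,\Gc)=\sup\{|\pr(A\cap B)-\pr(A)\pr(B)|:A\in\Fc,B\in\Gc\}$. In dual form, the covariance inequality of \citet{DP} states that, for a $\Gc$-measurable $V$ with values in a Hilbert space and $1<s<q<\infty$,
\begin{equation}\label{eq:dp}
\|\E[V\mid\Fc]-\E V\|_s\le C\alpha(\Fc,\Gc)^{1/s-1/q}\|V\|_q,
\end{equation}
with an absolute constant $C$. We also use the martingale inequalities of Doob, Burkholder and Burkholder--Davis--Gundy, whose constants in Hilbert spaces do not depend on the dimension.

\subsection{Functional time series in $L^2([0,1])$}
We observe random elements $X_t=X_{t,T}$, $1\le t\le T$, of $L^2([0,1])$, and set $X_t=0$ for all other $t\in\Z$. Write $\mu_t=\E X_t$ and $Y_t=X_t-\mu_t$. The strong mixing coefficients are $\alpha(0)=1$ and
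\[
\alpha(k)=\sup_{t,T}\alpha\big(\sigma(X_s:s\le t),\sigma(X_s:s\ge t+k)\big),\qquad k\ge1.
\]
If $X_{t,T}=G_{t,T}(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ $\varepsilon_t$, the physical dependence coefficients of \citet{Wu} are $\delta(k)=\sup_{t,T}\|X_{t,T}-X_{t,T}^{[k]}\|_4$. Here $X_{t,T}^{[k]}$ is obtained by replacing $\varepsilon_{t-k}$ with an independent copy.

\subsection{Further notation}
For two families $\mathbb A=(A_h)_{h\ge-1}$ and $\Bb=(B_h)_{h\ge-1}$ of c\`adl\`ag processes on $[0,1]$ with values in Hilbert spaces, let
\[
d_H(\mathbb A,\Bb)=\inf\ \max_{-1\le h\le H}\Big(\E\sup_{u\in[0,1]}\|A_h(u)-B_h(u)\|^2\Big)^{1/2}.
\]
The infimum runs over all couplings of $(A_h)_{h\le H}$ and $(B_h)_{h\le H}$, so one coupling has to serve all lags. By the gluing lemma, $d_H$ satisfies the triangle inequality.

\section{Detecting deviations from second-order stationarity at all lags}\label{sec:res}

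\subsection{Second-order stationarity in locally stationary time series}

\begin{condition}[Assumptions on the time series]\label{cond}~
\begin{enumerate}
\item[(C1)] \textbf{Local stationarity.} There are strictly stationary sequences $(X_t^{(u)})_{t\in\Z}$, $u\in[0,1]$, with $\|X_0^{(u)}\|_4<\infty$, and a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$, such that
\[
\|X_{t,T}-X_t^{(u)}\|_4\le\omega(|t/T-u|+1/T),\qquad1\le t\le T,\ u\in[0,1].
\]
\item[(C2)] \textbf{Weak dependence.} At least one of the following holds.
\begin{enumerate}
\item[(M)] For some $r>4$, $\sup_{t,T}\|X_{t,T}\|_r<\infty$ and $\sum_k\alpha(k)^{1-4/r}<\infty$.
\item[(P)] $X_{t,T}=G_{t,T}(\varepsilon_t,\varepsilon_{t-1},\dots)$ and $\sum_k\delta(k)<\infty$.
\end{enumerate}
\end{enumerate}
\end{condition}

Under (C1), the fourth moments of $X_{t,T}$ and $X_t^{(u)}$ are uniformly bounded. We call the series \emph{non-degenerate} if some $X_0^{(u)}$ is not almost surely constant. The index $h=-1$ always refers to the mean: we put $Z_{t,-1}=X_t$ and $Z_{t,h}=X_t\otimes X_{t+h}$ for $h\ge0$, and define $Z_{t,h}^{(u)}$ in the same way from $X^{(u)}$. The hypothesis of second-order stationarity is
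\[
H_0:\quad\text{for every }h\ge-1,\text{ the function }u\mapsto\E Z_{0,h}^{(u)}\text{ is constant}.
\]

\subsection{Partial sum processes}\label{subsec:ps}
The processes studied by BDH are the components of $\Bb_T=(B_{T,h})_{h\ge-1}$, where
\[
B_{T,h}(u)=\frac1{\sqrt T}\sum_{t=1}^{\lfloor uT\rfloor}(Z_{t,h}-\E Z_{t,h}),\qquad u\in[0,1].
\]

\begin{theorem}\label{theo:main}
Assume \textup{(C1)} and \textup{(C2)}. There is a centred Gaussian family $\Bb=(B_h)_{h\ge-1}$ with continuous paths and
\begin{equation}\label{eq:cov}
\cov\big(B_h(u),B_{h'}(v)\big)=\lim_{b\to\infty}\sum_{|k|<b}\Big(1-\frac{|k|}b\Big)\int_0^{u\wedge v}\cov\big(Z_{0,h}^{(w)},Z_{k,h'}^{(w)}\big)\diff w.
\end{equation}
For any integers $0\le H_T\le T-1$, the following holds.
\begin{enumerate}
\item[(a)] If $H_T/T\to0$, then $d_{H_T}(\Bb_T,\Bb)\to0$.
\item[(b)] If $H_T/T\not\to0$ and the series is non-degenerate, then no jointly Gaussian variables $\Gamma_{T,-1},\dots,\Gamma_{T,H_T}$, whatever their law and their coupling with the data, satisfy
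\begin{equation}\label{eq:avg}
\frac1{H_T+2}\sum_{h=-1}^{H_T}\E\|B_{T,h}(1)-\Gamma_{T,h}\|^2\to0.
\end{equation}
\end{enumerate}
In particular, for a non-degenerate series, $d_{H_T}(\Bb_T,\Bb)\to0$ if and only if $H_T=o(T)$.
\end{theorem}

The right-hand side of \eqref{eq:cov} is the Ces\`aro sum of the series in Theorem~3.4 of BDH, so the two limits agree whenever that series converges. For constant $H_T$, part (a) gives the weak convergence in that theorem, now in the uniform norm in $u$ and together with second moments. Fourth moments cannot be dispensed with, since for i.i.d.\ data they are needed for $B_{T,0}(1)$ to have finite variance.

\begin{remark}
The maximum over $h$ in $d_H$ cannot be moved inside the expectation in the whole range $H=o(T)$. For i.i.d.\ standard normal data, $B_1,B_2,\dots$ are independent Brownian motions, while $B_{T,h}$ is constant on $[1-h/T,1]$. Under any coupling, $\max_{h\le H}\sup_u|B_{T,h}(u)-B_h(u)|$ is therefore at least $\frac12\max_{H/2\le h\le H}|B_h(1)-B_h(1-\frac H{2T})|$, which is of order $(H\log H/T)^{1/2}$.
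\end{remark}

\subsection{Strong mixing versus cumulants}\label{subsec:cum}
BDH derive their cumulant condition (A3) from exponential strong mixing and moments of all orders (their Lemma~3.6). That setting is a special case of (C1) and (M). The next result shows that their conditions (A1)--(A3) alone do not imply Theorem~\ref{theo:main}(a).

\begin{proposition}\label{prop:cum}
Let $H_T\le T-1$ and $H_T/\log T\to\infty$. There is a strictly stationary sequence $(x_t)$ of uniform random signs with the following properties.
\begin{enumerate}
\item[(i)] Any four of the $x_t$ are independent.
\item[(ii)] For every $j$ there is $r_j<\infty$ such that $\operatorname{cum}(x_{t_1},\dots,x_{t_j})=0$ if $\max_it_i-\min_it_i>r_j$.
\item[(iii)] For $X_{t,T}=X_t^{(u)}\equiv x_t$ and $\Bb$ given by \eqref{eq:cov}, $\limsup_Td_{H_T}(\Bb_T,\Bb)\ge1/4$.
\end{enumerate}
\end{proposition}

By (i) and (ii), this series satisfies (A1)--(A3).\footnote{We read (A3)(iv) for nonnegative lags, which are the ones occurring in the statistics. With one bound for all integer lags it would exclude even independent signs.}

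\subsection{Bootstrap approximation}\label{subsec:boot}
We now construct a test for $H_0$ that uses every available lag. Let $\bar X=T^{-1}\sum_tX_t$ and $h_+=\max(h,0)$. For $-1\le h\le T-1$ and $h_+<t\le T$, put
\[
\hat Z_{t,-1}=X_t,\qquad\hat Z_{t,h}=(X_{t-h}-\bar X)\otimes(X_t-\bar X)\quad(h\ge0).
\]
Let $\bar Z_h$ be the average of $\hat Z_{t,h}$ over these $t$, and define $c_{t,h}\in L^2([0,1])$ by
\[
c_{t,h}(u)=\ind(t\le uT)-(\lfloor uT\rfloor-h_+)_+/(T-h_+).
\]
Given a block length $m$ and i.i.d.\ standard normal $R_i$, independent of the data, let $W_t=m^{-1/2}(R_{t-m+1}+\dots+R_t)$. The CUSUM processes and their bootstrap versions are
\[
U_{T,h}=\frac1{\sqrt T}\sum_{t=h_++1}^Tc_{t,h}\otimes(\hat Z_{t,h}-\bar Z_h),\qquad
U_{T,h}^*=\frac1{\sqrt T}\sum_{t=h_++1}^TW_t\,c_{t,h}\otimes(\hat Z_{t,h}-\bar Z_h).
\]
These are variants of the processes of BDH; see also \citet{Shao} for the multipliers. Two changes matter at large lags. First, $\sum_tc_{t,h}=0$ exactly. Second, the data are centred before they are multiplied. Raw products contain the terms $\mu_{t-h}\otimes Y_t$ and $Y_t\otimes\mu_{t+h}$ at times $h$ apart, and blocks of length $m<h$ cannot reproduce their correlation.

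With $\pr^*$ denoting probability given the data, define
\[
\Sc_T=\max_{-1\le h<T}\|U_{T,h}\|,\qquad\Sc_T^*=\max_{-1\le h<T}\|U_{T,h}^*\|,\qquad p_T=\pr^*(\Sc_T^*>\Sc_T).
\]

\begin{condition}[Assumptions for the bootstrap]\label{cond:b}~
\begin{enumerate}
\item[(D1)] (C1) holds with $\omega(x)=Cx$. For every $q<\infty$, $\sup_{t,T}\|X_{t,T}\|_q<\infty$ and $\alpha(k)=O(k^{-q})$.
\item[(D2)] $T^{\eta_0}\le m\le T^{1-\eta_0}$ for some $\eta_0>0$ and all large $T$.
\end{enumerate}
\end{condition}

The assumptions of Lemma~3.6 of BDH imply (D1).

\begin{theorem}\label{theo:boot}
Assume \textup{(D1)} and \textup{(D2)}.
\begin{enumerate}
\item[(a)] Under $H_0$, for every $a_*>0$,
\[
\sup_{a\in[a_*,\infty]^{T+1}}\Big|\pr\big(\|U_{T,h}\|\le a_h\text{ for all }h\big)-\pr^*\big(\|U_{T,h}^*\|\le a_h\text{ for all }h\big)\Big|\to0
\]
in probability, where $h$ ranges over $-1,\dots,T-1$. If the series is non-degenerate, then $p_T$ converges in law to the uniform distribution on $(0,1)$.
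\item[(b)] If $H_0$ fails, then $p_T\to0$ in probability.
\end{enumerate}
\end{theorem}

The closest result we know is that of \citet{BD} on maxima of Hilbert norms of CUSUM processes. It assumes a strictly stationary $\beta$-mixing noise vector with exponential tails and two-sided polynomial bounds on the eigenvalues. In return it provides rates, which Theorem~\ref{theo:boot} does not.

\section{Time-varying functional linear processes}\label{sec:ex}

Let $\varepsilon_t$ be i.i.d.\ and centred in $L^2([0,1])$, with $0<\|\varepsilon_0\|_4<\infty$. Put
\[
X_t^{(u)}=\mu(u)+\sum_{j\ge0}A_j(u)\varepsilon_{t-j},\qquad X_{t,T}=X_t^{(t/T)},
\]
where $\mu$ is continuous, the operators $A_j(u)$ are norm continuous in $u$, and $\sum_j\sup_u\|A_j(u)\|_{\rm op}<\infty$. Uniform continuity and dominated convergence give (C1), and $\delta(k)\le2\|\varepsilon_0\|_4\sup_u\|A_k(u)\|_{\rm op}$ gives (P). Theorem~\ref{theo:main} thus applies without higher moments, mixing or Lipschitz continuity.

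In the special case $X_t^{(u)}=\cos(u)\varepsilon_t+\sin(u)\varepsilon_{t-k}$, $k\ge1$, only the autocovariance at lag $k$ depends on $u$. The hypothesis tested by BDH is then true whenever $H<k$. If $\varepsilon_0$ has all moments, the test based on $p_T$ is consistent, whatever the value of $k$.

\section{Proofs}\label{sec:proofs}

Constants $C$ may depend on the time series, but not on $T$, on time points or on lags. Other dependence is shown by subscripts. Unless stated otherwise, limits refer to $T\to\infty$.

\subsection{A fundamental approximation lemma for martingales}
Embeddings into continuous martingales were used for Wasserstein bounds for independent sums by \citet{EMZ}. Stopping a martingale and adding a Gaussian variable with the missing covariance is a classical device; see \citet{Bol} and, in high dimensions, \citet{SS}. Here we stop only the directions in which the covariance is exhausted, in the spirit of the walk of \citet{LM}. Other Wasserstein bounds for martingales are given by \citet{FKS}.

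\begin{lemma}\label{lem:app}
Let $(M_t)_{0\le t\le n}$ be a continuous square integrable martingale in $\R^d$ with $M_0=0$ and matrix-valued bracket $[M]$. For every positive semidefinite $\Sigma$,
\[
\Wc^2\big(M_n,\Nc(0,\Sigma)\big)\le\E\|[M]_n-\Sigma\|_{\tr}.
\]
\end{lemma}

\begin{proof}
Set $\tau_0=0$ and $K_0=\Sigma$. Given $\tau_j$ and a positive semidefinite $K_{\tau_j}$, let $\Pi_j$ be the orthogonal projection onto its range, and put
\[
K_t=K_{\tau_j}-\Pi_j([M]_t-[M]_{\tau_j})\Pi_j,\qquad\tau_j\le t\le\tau_{j+1}.
\]
Here $\tau_{j+1}$ is the first time at which $K_t+I-\Pi_j$ is singular, or $n$ if there is none. By continuity, $K_t$ stays positive semidefinite. Its range decreases, and its rank drops at $\tau_{j+1}$ if $\tau_{j+1}<n$. Hence $\tau_{d+1}=n$.

Let $\Pi(t)=\Pi_j$ on $(\tau_j,\tau_{j+1}]$ and $M'=\int\Pi\diff M$. Then $[M']_t=\Sigma-K_t$ is bounded. Let $g$ be an independent standard normal vector and $G=M_n'+K_n^{1/2}g$. For $x\in\R^d$, the process $\exp(i\langle x,M_t'\rangle+\frac12\langle x,[M']_tx\rangle)$ is a bounded martingale, so $\E e^{i\langle x,G\rangle}=e^{-\langle x,\Sigma x\rangle/2}$. Thus $G\sim\Nc(0,\Sigma)$. By It\^o's isometry,
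\[
\E\|M_n-G\|^2=\E\tr([M]_n-[M']_n)+\E\tr K_n=\E\big[\tr([M]_n-\Sigma)+2\tr K_n\big].
\]
Let $P$ be the projection onto the range of $K_n$. Since $P\Pi(t)=P$ for all $t$, we have $K_n=PK_nP=P(\Sigma-[M]_n)P$. The last display therefore equals $\E\tr\{(I-2P)([M]_n-\Sigma)\}$, and $I-2P$ has operator norm one.
\end{proof}

\begin{lemma}\label{lem:disc}
There is an absolute constant $C$ such that, for all martingale differences $D_1,\dots,D_n$ in $\R^d$ and all positive semidefinite $\Sigma$,
\[
\Wc^2\Big(\sum_iD_i,\Nc(0,\Sigma)\Big)\le\E\Big\|\sum_iD_i\otimes D_i-\Sigma\Big\|_{\tr}+C\Big(d\sum_i\E\|D_i\|^4\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Only the joint law of the $D_i$ matters. We may therefore assume that $D_i$ is a function of $D_1,\dots,D_{i-1}$ and of the increment over $[i-1,i]$ of a real Brownian motion. The conditional expectations of $\sum_iD_i$ in the Brownian filtration form a continuous martingale $M$ with $M_i-M_{i-1}=D_i$. Let $Q_i=[M]_i-[M]_{i-1}$. The matrices $Q_i-D_i\otimes D_i$ are martingale differences, and $\E\|Q_i\|^2\le\E(\tr Q_i)^2\le C\E\|D_i\|^4$ by the inequalities of Burkholder--Davis--Gundy and Doob. Hence $\E\|[M]_n-\sum_iD_i\otimes D_i\|^2\le C\sum_i\E\|D_i\|^4$. Now use $\|\cdot\|_{\tr}\le\sqrt d\,\|\cdot\|$ and Lemma~\ref{lem:app}.
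\end{proof}

\subsection{Martingale approximation, uniformly in the lag}
Assume (C1) and (C2). Let $\Fc_t=\sigma(X_s:s\le t)$ under (M) and $\Fc_t=\sigma(\varepsilon_s:s\le t)$ under (P), and write $\E_t=\E[\,\cdot\mid\Fc_t]$. Put $\xi_{t,-1}=z_{t,-1}=Y_t$ and, for $h\ge0$,
\[
\xi_{t,h}=Y_{t-h}\otimes Y_t-\E[Y_{t-h}\otimes Y_t],\qquad z_{t,h}=\xi_{t,h}+\mu_{t-h}\otimes Y_t+Y_t\otimes\mu_{t+h}.
\]
A \emph{basic sequence} is one of the form $\zeta_t=L_t\xi_{t,h}$, where $h\ge-1$ and the $L_t$ are deterministic linear maps of norm at most one into a Hilbert space. Thus $(z_{t,h})_t$ is a sum of bounded multiples of at most three basic sequences.

\begin{lemma}\label{lem:trunc}
For every $\eta>0$ there is an adapted array $X^\circ_{t,T}$, with values in a bounded subset of a finite-dimensional subspace and with summable mixing coefficients $\alpha^\circ$, such that $\sup_{t,T}\|X_t-X_t^\circ\|_4\le\eta$. If $F$ and $F'$ are monomials of degree at most four in the coordinates of $(X_t^\circ)_{t\in S}$ and $(X_t^\circ)_{t\in S'}$, respectively, then
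\begin{equation}\label{eq:inter}
|\cov(F,F')|\le C_\eta\,\alpha^\circ(\operatorname{dist}(S,S')).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_p$ be the metric projection onto the ball of radius $p$ in the span of the first $p$ vectors of an orthonormal basis. Both $\phi_p$ and $x\mapsto\|x-\phi_p(x)\|$ are $1$-Lipschitz, and $\|V-\phi_p(V)\|_4\to0$ as $p\to\infty$ whenever $\|V\|_4<\infty$. By (C1), all but finitely many $X_{t,T}$ lie within $\eta/4$ in $L^4$ of some $X_t^{(u)}$ with $u$ in a fixed finite set. The law of $X_t^{(u)}$ does not depend on $t$, so $\sup_{t,T}\|X_t-\phi_p(X_t)\|_4\le\eta/2$ for large $p$. Under (M), take $X_t^\circ=\phi_p(X_t)$. Under (P), take $X_t^\circ=\phi_p(\E[X_t\mid\varepsilon_{t-k},\dots,\varepsilon_t])$. This array is $k$-dependent, and the additional error is at most $\sum_{j>k}\delta(j)\le\eta/2$ for large $k$.

For \eqref{eq:inter} we may assume $S\cap S'=\emptyset$. Order the times that occur in $F$ and $F'$ and cut them into maximal runs belonging to the same set. Factorize $\E FF'$, $\E F$ and $\E F'$ successively at these cuts. Each step costs at most $C_\eta\alpha^\circ(\operatorname{dist}(S,S'))$, and the resulting products cancel in the covariance.
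\end{proof}

\begin{lemma}\label{lem:block}
There is a sequence $\theta(b)\ge b^{-1/2}$, with $\theta(b)\to0$ as $b\to\infty$, such that the following holds for every basic sequence, $a\in\Z$ and $b,n\ge1$. If $t_i=a+(i-1)b$ and $A_i=\sum_{j=1}^b\E_{t_i}\zeta_{t_i+j}$, then
\[
\Big\|\max_{k\le n}\|A_1+\dots+A_k\|\Big\|_2\le\theta(b)\sqrt{nb}.
\]
\end{lemma}

\begin{proof}
\emph{Case} (M). For $1<s<r/2$ and $k\ge1$ we have
\begin{equation}\label{eq:decay}
\|\E_{t-k}\xi_{t,h}\|_s\le C_r\,\alpha(\lceil k/2\rceil)^{1/s-2/r}.
\end{equation}
If $h\le k/2$, this is \eqref{eq:dp}. Otherwise let $j=\min(h,k)\ge k/2$. Then $\E_{t-j}[Y_{t-h}\otimes Y_t]=Y_{t-h}\otimes\E_{t-j}Y_t$, and \eqref{eq:decay} follows from H\"older's inequality and \eqref{eq:dp}.

We follow the argument for the maximal inequality of \citet{DR}. Let $S_k=A_1+\dots+A_k$, $S_k^*=\max_{0\le j\le k}\|S_j\|$ and $\Lambda_k=(S_k^*-S_{k-1}^*)S_k/\|S_k\|$, with $0/0=0$. Then $\Lambda_k$ is $\Fc_{t_k}$-measurable, $\|\Lambda_k\|\le\|A_k\|$, and
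\[
(S_n^*)^2\le2\sum_k\langle\Lambda_k,S_k\rangle\le2S_n^*\|S_n\|-2\sum_k\langle\Lambda_k,S_n-S_k\rangle.
\]
Using $2xy\le x^2/2+2y^2$ and expanding $\E\|S_n\|^2$, we obtain
\[
\E(S_n^*)^2\le12\sum_{k\le n}\sum_{j\ge1}\E\big[\|A_k\|\,\|\E_{t_k}\zeta_{t_k+j}\|\big].
\]
Let $q=r/2$ and $q'=q/(q-1)$. By \eqref{eq:decay}, $\|\E_{t_k}\zeta_{t_k+j}\|_{q'}\le a_j$ for a fixed summable sequence $(a_j)$. Thus $\|A_k\|_{q'}\le C$ and $\|A_k\|_q\le Cb$, whence $\|A_k\|_2\le C\sqrt b$. For any $J$, the inner sum is at most $CJ\sqrt b+Cb\sum_{j>J}a_j$. This is $o(b)$ for $J=\lceil b^{1/4}\rceil$.

\emph{Case} (P). Let $P_s=\E_s-\E_{s-1}$ and $\Delta(j)=\sum_{k\ge j}\delta(k)$. If $h=-1$ or $k<h$, then $\|P_{t-k}\xi_{t,h}\|_2\le C\delta(k)$. If $0\le h\le k$, then $P_{t-k}\xi_{t,h}=P_{t-k}(Y_{t-h}\otimes\E_{t-h}Y_t)$, where $\|\E_{t-h}Y_t\|_4\le\Delta(h)$. Replacing $\varepsilon_{t-k}$ by a copy changes the two factors by at most $\delta(k-h)$ and $\delta(k)$ in $L^4$. In all cases,
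\[
\|P_{t-k}\zeta_t\|_2\le\pi_h(k):=C\delta(k)+\ind(0\le h\le k)\Delta(h)\delta(k-h),
\]
and $\sup_h\sum_{k\ge j}\pi_h(k)\le C\Delta(\lceil j/2\rceil)$. Now $A_i=\sum_{k\ge1}\sum_{j=1}^{\min(k,b)}P_{t_i+j-k}\zeta_{t_i+j}$. For fixed $k$, the terms indexed by $(i,j)$ are martingale differences. Doob's inequality gives the bound $2\sqrt{nb}\,\sup_h\sum_k\pi_h(k)\min(k/b,1)^{1/2}$, and the supremum tends to zero as $b\to\infty$.
\end{proof}

This yields a martingale approximation in the manner of \citet{Gor}. Let $\zeta$ be a basic sequence or $\zeta_t=z_{t,h}$. Given $b$, take $X^\circ$ from Lemma~\ref{lem:trunc} with $\eta=1/b$, and define $\zeta^\circ$ by the same formula as $\zeta$ with $X^\circ$ in place of $X$. For $I_i=\{(i-1)b+1,\dots,ib\}$ put
\[
V_i=\sum_{t\in I_i}\zeta_t,\qquad V_i^\circ=\sum_{t\in I_i}\zeta_t^\circ,\qquad D_i=V_i^\circ-\E_{(i-1)b}V_i^\circ.
\]
The $D_i$ are martingale differences, and $\|V_i^\circ\|+\|D_i\|\le C_b$.

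\begin{lemma}\label{lem:mart}
There is a function $\kappa$ with $\kappa(0+)=0$ such that, uniformly in $\zeta$, and for fixed $b$ and $\nu>0$,
\begin{align}
\Big\|\sum_{t=a+1}^{a+n}\zeta_t\Big\|_2\le C\sqrt n,\qquad\|V_i-V_i^\circ\|_2+\|V_i-D_i\|_2&\le C\theta(b)\sqrt b,\label{eq:m1}\\
T^{-1/2}\Big\|\max_{n\le T}\Big\|\sum_{t\le n}\zeta_t-\sum_{i\le n/b}D_i\Big\|\Big\|_2&\le C\theta(b)+o(1),\label{eq:m2}\\
T^{-1/2}\Big\|\max_{0\le n'-n\le\nu T}\Big\|\sum_{n<t\le n'}\zeta_t\Big\|\Big\|_2&\le\kappa(\nu)+o(1).\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Up to a constant factor, Lemma~\ref{lem:block} also holds for $z_{t,h}$. With $b=1$ it gives the first bound in \eqref{eq:m1}, since the $\zeta_t-\E_{t-1}\zeta_t$ are orthogonal. Next, $\|V_i-V_i^\circ\|_2\le C$, and $V_i-D_i$ is the sum of $A_i$ and a martingale difference of $L^2$-norm at most $C$. This proves the rest of \eqref{eq:m1} and, by Doob's inequality, \eqref{eq:m2} for multiples $n$ of $b$. Incomplete blocks contribute $o(1)$, because Lemma~\ref{lem:trunc} gives $\|\max_t\|\zeta_t\|\|_2\le C_\eta+C\eta\sqrt T$ for every $\eta\in(0,1]$.

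Finally, cover $[0,T]$ by $\lceil1/\nu\rceil$ intervals of length $\nu T$. By the inequalities of Doob and Burkholder, the oscillation of $n\mapsto\sum_{i\le n/b}D_i$ on each of them has fourth moment at most $C_b(\nu T+1)^2$. So the left-hand side of \eqref{eq:m3} is at most $C\theta(b)+C_b\nu^{1/4}+o(1)$ for $\nu\le1$. Take the infimum over $b$.
\end{proof}

\subsection{Proofs for Section~\ref{subsec:ps}}

\begin{proof}[Proof of Theorem~\ref{theo:main}: existence of $\Bb$ and part (a)]
Let $H=H_T=o(T)$.

\emph{Step 1: An auxiliary Gaussian process.} Define $z_{t,h}^{(u)}$ from $X^{(u)}$ in the same way as $z_{t,h}$ from $X$. By (C1),
\begin{equation}\label{eq:loc}
\|z_{t,h}-z_{t,h}^{(u)}\|_2\le C\omega\big(|t/T-u|+(H+1)/T\big),\qquad h\le H<t\le T-H.
\end{equation}
Let $\Sigma_b(u)$ be the covariance of $(b^{-1/2}\sum_{t=1}^bz_{t,h}^{(u)})_h$. Apply \eqref{eq:loc} with a fixed $H$ and let $T\to\infty$. By \eqref{eq:m1}, the diagonal blocks of $\Sigma_b(u)$ have trace at most $C$, and by \eqref{eq:tr} every block is continuous in $u$. Let $\Bb^b$ be the centred Gaussian process with independent increments and covariance $\int_0^u\Sigma_b(v)\diff v$ at time $u$. Since $\E\|B_h^b(u)-B_h^b(v)\|^4\le C|u-v|^2$, it has a continuous version, and Doob's inequality gives
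\begin{equation}\label{eq:gosc}
\Big\|\sup_u\|B_h^b(u)-B_h^b(\lfloor Nu\rfloor/N)\|\Big\|_2\le CN^{-1/4},\qquad N\ge1.
\end{equation}

\emph{Step 2: Coupling of weighted increments.} Fix $b$ and $N$, and let $(w_h)_{-1\le h\le H}$ be a probability vector. All bounds in this step are uniform in $w$. For $1\le i\le T/b$, let $V_{i,h}$, $V_{i,h}^\circ$ and $D_{i,h}$ belong to the sequence $(z_{t,h})_t$, and let $j(i)=\lceil Nib/T\rceil$. Let $\hat D_i$ be the vector with components
\[
T^{-1/2}\sqrt{w_h}\,D_{i,h}\,\ind(j=j(i)),\qquad1\le j\le N,\ -1\le h\le H,
\]
and define $\hat V_i$ and $\hat V_i^\circ$ likewise. The vectors $\hat D_i$ and $\hat V_i^\circ$ have norm at most $C_bT^{-1/2}$ and lie in a space of dimension $d\le C_bN(H+2)=o(T)$. Put $\Sigma^\circ=\sum_i\E[\hat V_i^\circ\otimes\hat V_i^\circ]$, and let $\Sigma$ be the covariance of the vector with components $\sqrt{w_h}\{B_h^b(j/N)-B_h^b((j-1)/N)\}$. We need three estimates.

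First, by \eqref{eq:tr} and \eqref{eq:m1},
\begin{equation}\label{eq:e1}
\E\Big\|\sum_i(\hat D_i\otimes\hat D_i-\hat V_i^\circ\otimes\hat V_i^\circ)\Big\|_{\tr}+\Big\|\Sigma^\circ-\sum_i\E[\hat V_i\otimes\hat V_i]\Big\|_{\tr}\le C\theta(b).
\end{equation}

Second, let $F_i$ be the product of a coordinate of $V_{i,h}^\circ$ and a coordinate of $V_{i,h'}^\circ$. It is a combination, with bounded coefficients, of at most $C_b$ monomials in the $X_t^\circ$ with $t\in S_i=I_i\cup(I_i-h_+)\cup(I_i-h'_+)$. Since $S_{i'}=S_i+(i'-i)b$, \eqref{eq:inter} gives
\[
\sum_{i'}|\cov(F_i,F_{i'})|\le C_b\sum_{s,s'\in S_i}\sum_{i'}\alpha^\circ(|s-s'+(i'-i)b|)\le C_b.
\]
The corresponding entries of $\sum_i\hat V_i^\circ\otimes\hat V_i^\circ$ thus have variance at most $C_bw_hw_{h'}/T$. Summing over all entries and using $\|\cdot\|_{\tr}\le\sqrt d\,\|\cdot\|$, we get
\begin{equation}\label{eq:e2}
\E\Big\|\sum_i\hat V_i^\circ\otimes\hat V_i^\circ-\Sigma^\circ\Big\|_{\tr}\le C_{b,N}\sqrt{d/T}\to0.
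\end{equation}

Third, suppose that $I_i\subset(H,T-H]$ and that $((i-1)b/T,ib/T]$ lies in one cell $((j-1)/N,j/N]$. By \eqref{eq:tr} and \eqref{eq:loc}, the contribution of this interval to $\Sigma$ differs from $\E[\hat V_i\otimes\hat V_i]$ by at most $C_bT^{-1}\omega((H+b+1)/T)$ in trace norm. The rest of $[0,1]$ has length $O((H+Nb)/T)$, and its contributions to both operators have trace of the same order. Hence
\begin{equation}\label{eq:e3}
\Big\|\sum_i\E[\hat V_i\otimes\hat V_i]-\Sigma\Big\|_{\tr}\to0.
\end{equation}

Apply Lemma~\ref{lem:disc} to the $\hat D_i$ and $\Sigma^\circ$. Its last term is at most $C_b\sqrt{d/T}$. Together with \eqref{eq:ps} and \eqref{eq:e1}--\eqref{eq:e3}, this gives
\begin{equation}\label{eq:w}
\Wc^2\Big(\sum_i\hat D_i,\Nc(0,\Sigma)\Big)\le C\theta(b)+o(1).
\end{equation}

\emph{Step 3: One coupling for all lags.} (For coordinatewise couplings of independent sums, compare \citealp{Ruan}.) To each coupling of the data with $\Bb^b$ assign the vector $e\in\R^{H+2}$ with
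\[
e_h=\sum_{j=1}^N\E\Big\|T^{-1/2}\sum_{i:j(i)=j}D_{i,h}-B_h^b(j/N)+B_h^b((j-1)/N)\Big\|^2.
\]
Under (P), the data are understood to include the innovations. These vectors form a convex set $\mathcal E$, because couplings can be mixed. By \eqref{eq:w} and gluing, $\inf_{e\in\mathcal E}\sum_hw_he_h<c_T$ for every $w$, where $c_T=C\theta(b)+o(1)$. So no hyperplane separates $\mathcal E$ from the open convex set $\{e:\max_he_h<c_T\}$, and the two sets intersect. For the corresponding coupling, the maximum over $j$ of the norm of the accumulated errors has second moment at most $Nc_T$, for each $h$.

For $n=\lfloor uT\rfloor$ and $h\ge0$ we have
\begin{equation}\label{eq:shift}
\sqrt TB_{T,h}(u)=\sum_{t\le n}z_{t,h}+\sum_{t=n+1}^{n+h}(\xi_{t,h}+\mu_{t-h}\otimes Y_t),
\end{equation}
and the last sum is absent for $h=-1$. Hence \eqref{eq:m2}, \eqref{eq:m3} and \eqref{eq:gosc} yield
\[
\limsup_Td_{H_T}(\Bb_T,\Bb^b)\le\rho(b):=C\inf_N\big\{\kappa(2/N)+N^{-1/4}+(N\theta(b))^{1/2}\big\}.
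\]
Here $\rho(b)$ does not depend on the sequence $H_T$, and $\rho(b)\to0$ as $b\to\infty$.

\emph{Step 4: The limit.} Constant sequences $H_T=H$ give $d_H(\Bb^b,\Bb^{b'})\le\rho(b)+\rho(b')$ for every $H$. For fixed $H$, $d_H$ is equivalent to the Wasserstein metric of order two over the space of continuous paths, which is complete. The limits as $b\to\infty$ are centred Gaussian and consistent in $H$. They define $\Bb$, and $d_H(\Bb^b,\Bb)\le\rho(b)$ for every $H$. Thus $\limsup_Td_{H_T}(\Bb_T,\Bb)\le2\rho(b)$ for all $b$, which proves (a).

The covariances of $\Bb^b$ converge to those of $\Bb$. As in \eqref{eq:shift}, the sums $\sum_{t=1}^bz_{t,h}^{(u)}$ and $\sum_{t=1}^b(Z_{t,h}^{(u)}-\E Z_{t,h}^{(u)})$ differ by at most $Ch_+$ in $L^2$. This gives \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(b)]
The obstruction is that a smoothed periodogram is nonnegative. Suppose that \eqref{eq:avg} holds, and pass to a subsequence along which $H_T\ge\nu_0T$, with $\nu_0>0$. Choose a unit vector $e$ such that the continuous function $\sigma^2(u)=\var\langle X_0^{(u)},e\rangle$ is not identically zero. Let $x_t=\langle X_t,e\rangle$ and $y_t=\langle Y_t,e\rangle$. For $h\ge0$ we have $\langle B_{T,h}(1),e\otimes e\rangle=Q_h+\Lambda_h$, where
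\[
Q_h=T^{-1/2}\sum_t(y_{t-h}y_t-\E y_{t-h}y_t),\qquad\Lambda_h=T^{-1/2}\sum_t\langle\mu_{t-h}+\mu_{t+h},e\rangle y_t.
\]
Fix $0<\nu\le\nu_0$ and let $n=\lfloor\nu T\rfloor$. For a real sequence $a=(a_h)$ put
\[
F_a(\lambda)=T^{-1/2}\sum_{|h|<n}(1-|h|/n)a_{|h|}e^{ih\lambda}.
\]
Integrals in $\lambda$ refer to the uniform distribution on $[-\pi,\pi]$. By Parseval's identity, $\int F_a^2\le2T^{-1}\sum_{h<n}a_h^2$.

\emph{Step 1: $\E F_{Q+\Lambda}^2\to0$ in measure.} For $a_h=T^{-1/2}\sum_tx_tx_{t+h}$,
\[
F_a(\lambda)=\frac1{Tn}\sum_{s\in\Z}\Big|\sum_{t=s+1}^{s+n}x_te^{it\lambda}\Big|^2\ge0.
\]
Hence $f=\E F_a$ satisfies $f\ge0$, $\int f\le C$ and $F_{Q+\Lambda}=F_a-f\ge-f$. Centring the $\Gamma_{T,h}$ does not increase the error in \eqref{eq:avg}. So there are centred Gaussian variables $g(\lambda)$ with $\int\E(F_{Q+\Lambda}-g)^2\to0$, and therefore $\int\E(-g-f)_+^2\to0$. For any $K,\eta>0$, the last integrand is bounded below by a positive constant on $\{f\le K,\var g\ge\eta\}$, while $\{f>K\}$ has measure at most $C/K$. Thus $\var g\to0$ in measure, and the claim follows.

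\emph{Step 2: $\E F_\Lambda^2\to0$ in measure.} By (C1), $\|\mu_{t+1}-\mu_t\|\le2\omega(2/T)$ unless $t\in\{0,T\}$. By \eqref{eq:m1}, $\|\Lambda_h\|_2\le C$ and $\max_h\|\Lambda_{h+1}-\Lambda_h\|_2\to0$. Parseval's identity gives $\int|1-e^{i\lambda}|^2\,\E F_\Lambda^2\to0$.

\emph{Step 3: $\int\E F_Q^2\to0$.} Fix $b$, and let $V_{i,h}$ and $D_{i,h}$ belong to the basic sequence $\langle\xi_{t,h},e\otimes e\rangle$. For $Q_h^\circ=T^{-1/2}\sum_{i\le T/b}D_{i,h}$, \eqref{eq:m2} gives $\int\E(F_Q-F_{Q^\circ})^2\le C\theta(b)^2+o(1)$. Moreover,
\[
F_{Q^\circ}(\lambda)=T^{-1}\sum_{i\le T/b}(\Psi_i-\E_{(i-1)b}\Psi_i),\qquad\Psi_i=\sum_{t\in I_i}y_t^\circ\sum_{h=0}^{n-1}k_h(\lambda)y_{t-h}^\circ,
\]
with real coefficients $|k_h(\lambda)|\le2$. The $y_t^\circ$ are centred and bounded and have summable covariances, so $\E\Psi_i^2\le C_bn$. By orthogonality, $\E F_{Q^\circ}(\lambda)^2\le C_b$ for all $\lambda$. By Steps 1 and 2, $\E F_Q^2\to0$ in measure. These facts imply $\limsup_T\int\E F_Q^2\le C\theta(b)^2$, and $b$ is arbitrary. By Parseval's identity,
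\begin{equation}\label{eq:contra}
T^{-1}\sum_{0\le h\le n/2}\E Q_h^2\to0.
\end{equation}

\emph{Step 4: A lower bound.} Let $n/4\le h\le n/2$; the following bounds are uniform in $h$. By \eqref{eq:m1}, \eqref{eq:m2} and orthogonality,
\[
\|Q_h\|_2\ge\Big(T^{-1}\sum_{i\le T/b}\E V_{i,h}^2\Big)^{1/2}-C\theta(b)-o(1).
\]
Write $\gamma_{s,t}=\E y_sy_t$. Since $h\to\infty$, Lemma~\ref{lem:trunc} with arbitrarily small $\eta$ gives $\E V_{i,h}^2=\sum_{s,t\in I_i}\gamma_{s-h,t-h}\gamma_{s,t}+o(1)$, uniformly in $i$. If $s,t\in I_i\subset(n,T]$ and $T$ is large, then $|\gamma_{s-h,t-h}-\gamma_{s,t}|\le C\omega(\nu)$ by (C1). Dropping the other blocks and the squares $\gamma_{s,t}^2$ with $s\ne t$, we obtain
\[
T^{-1}\sum_{i\le T/b}\E V_{i,h}^2\ge\int_\nu^1\sigma^4(u)\diff u-Cb\,\omega(\nu)-o(1).
\]
Choose first $b$ large and then $\nu$ small. Then $\|Q_h\|_2$ is bounded away from zero for $n/4\le h\le n/2$, which contradicts \eqref{eq:contra}.
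\end{proof}

\subsection{Proofs for Section~\ref{subsec:cum}}
We use random polynomials over finite fields, as in \citet{Jof}. For a related use of limited independence, see \citet{BP}.

\begin{proof}[Proof of Proposition~\ref{prop:cum}]
Call a sequence of signs a \emph{finite code} if $x_t=f(U_{t-r},\dots,U_t)$ with i.i.d.\ $U_t$, uniform on some $\{0,1\}^a$. Given such a sequence and an integer $k$, we claim that there is $K<\infty$ with the following property. For every large $T$ there is a finite code $x'$ such that every $k$-tuple $(x'_{t_1},\dots,x'_{t_k})$ has the same law as $(x_{t_1},\dots,x_{t_k})$, and $(x_1',\dots,x_T')$ lies, with probability at least $1/2$, in a fixed set of at most $T^K$ points.

To see this, let $q\in[T^2,2T^2)$ be a power of two. Identify the field $\mathbb F$ of order $q^2$, as a set, with $\{0,\dots,q^2-1\}$, and fix an $\mathbb F_2$-linear surjection $\psi:\mathbb F\to\{0,1\}^a$. Independently for each $s\in\Z$, mark $s$ with probability $1/q$, and independently draw a uniform polynomial $\pi_s$ over $\mathbb F$ of degree less than $k'=k(r+1)$. Let $\tau(t)$ be the last marked point in $(t-q^2,t]$, or $t$ if there is none. Put
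\[
U_t'=\psi\big(\pi_{\tau(t)}(t-\tau(t))\big),\qquad x_t'=f(U'_{t-r},\dots,U_t').
\]
Then $x'$ is a finite code. Distinct $t$ give distinct pairs $(\tau(t),t-\tau(t))$, so, given the marks, any $k'$ of the $U_t'$ are independent and uniform. This proves the assertion about $k$-tuples. With probability at least $1-e^{-q/2}-(T+r)/q\ge1/2$, there is a mark in $(-r-q^2/2,-r]$ and none in $(-r,T]$. In that case $\tau$ is constant on $(-r,T]$, and $(x_1',\dots,x_T')$ is determined by this constant and one polynomial. There are at most $q^{2+2k'}\le T^K$ possibilities, which proves the claim.

Let $x^{(0)}$ consist of independent signs and let $T_0=4$. Obtain $x^{(n+1)}$ from $x^{(n)}$ by applying the claim with $k=T_n$ and with $T=T_{n+1}>T_n$ so large that $K\log T\le H_T/(n+1)$. The finite-dimensional laws stabilize. They define a stationary sequence $x$ whose $T_n$-tuples have the same laws as those of $x^{(n)}$. This gives (i), and also (ii), because each $x^{(n)}$ is finitely dependent.

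Let $T=T_n$ and $H=H_T$. With probability at least $1/2$, the vector $(B_{T,h}(1))_{h=1}^H$ lies in a set of at most $e^{H/n}$ points. By (i), $(B_h(1))_{h=1}^H$ is standard normal. If $d_H(\Bb_T,\Bb)<1/4$, then by Markov's inequality this normal vector is within distance $\sqrt H/2$ of that set with probability at least $1/4$. But the Gaussian measure of a ball of this radius is at most $(2\pi)^{-H/2}$ times its volume, hence at most $(e/4)^{H/2}$. Since $e^{H/n}(e/4)^{H/2}\to0$, (iii) follows.
\end{proof}

\subsection{Proofs for Section~\ref{subsec:boot}}
Assume (D1) and (D2), and let $\Fc_t=\sigma(X_s:s\le t)$. Write $A\prec a$ if $\|A\|_q=O(T^\eta a)$ for all $q<\infty$ and $\eta>0$, uniformly in all indices. This relation is preserved by maxima over polynomially many indices. Call $A$ \emph{negligible} if $A\prec T^{-K}$ for every $K$. By (D1) there are integers $\ell=T^{o(1)}$ such that $\alpha(\lceil\ell/2\rceil)$ is negligible. By \eqref{eq:decay}, for all $q$ and $K$,
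\begin{equation}\label{eq:f1}
\|\E_{t-k}\xi_{t,h}\|_q\le C_{q,K}(1+k)^{-K},\qquad\E_{t-\ell}\xi_{t,h}\text{ is negligible}.
\end{equation}

\begin{lemma}\label{lem:mom}
Let $I\subset\Z$ with $1\le|I|\le T$. The following bounds are uniform in $I$ and in the integers $a,a_1,\dots,a_k$.
\begin{enumerate}
\item[(a)] If $\Psi_t$ is $\Fc_{t+a}$-measurable, $\Psi_t\prec\rho$ with $\rho\ge1$, and $\E_{t+a-4\ell}\Psi_t$ is negligible, then $\sum_{t\in I}\Psi_t\prec\rho|I|^{1/2}$.
\item[(b)] Let $\Xi_t$ be the tensor product of $Y_{t+a_1},\dots,Y_{t+a_k}$, $k\le4$, in which some pairs of factors may be replaced by their inner products. For uniformly bounded deterministic linear maps $L_t$ into a Hilbert space, $\sum_{t\in I}L_t(\Xi_t-\E\Xi_t)\prec|I|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\Psi_t-\E_{t+a-4\ell}\Psi_t=\sum_{j=0}^{4\ell-1}(\E_{t+a-j}-\E_{t+a-j-1})\Psi_t$, and apply Burkholder's inequality for each $j$.

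(b) We use induction on $k$, the case $k=0$ being trivial. Assume $a_1\le\dots\le a_k$. Let $j$ be the largest index with $a_j-a_{j-1}>\ell$, or $j=1$ if there is none. Then $\Xi_t=Q(\Xi_t',\Xi_t'')$, where $\Xi_t'$ and $\Xi_t''$ are products of the same type built from the factors $1,\dots,j-1$ and $j,\dots,k$. The bilinear map $Q$ contracts the pairs that are split, so $\|Q(x,y)\|\le\|x\|\|y\|$. By \eqref{eq:dp}, the conditional expectation of $\Psi_t=L_tQ(\Xi_t',\Xi_t''-\E\Xi_t'')$ given $\Fc_{t+a_j-\ell}$ is negligible, and so is $\E\Psi_t$. Since $a_k-a_j\le3\ell$, part (a) applies with $a=a_k$. The induction hypothesis applies to the remainder $L_tQ(\Xi_t',\E\Xi_t'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:boot}]
Let $\zeta_t=(c_{t,h}\otimes\xi_{t,h})_{-1\le h<T}$, with zero components for $t\le h$. For a vector $x=(x_h)$ and a trace class operator $\Delta=(\Delta_{hh'})$ on this direct sum, put
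\[
\|x\|_{\max}=\max_h\|x_h\|,\qquad|\Delta|=\max_{h,h'}\|\Delta_{hh'}\|+\max_h|\tr\Delta_{hh}|.
\]
By \eqref{eq:f1} and Lemma~\ref{lem:mom}(b), for $k\ge0$,
\begin{equation}\label{eq:f2}
|\E[\zeta_{t-k}\otimes\zeta_t]|\le C(1+k)^{-3},\qquad\Big|\sum_{t\in I}(\zeta_{t-k}\otimes\zeta_t-\E[\zeta_{t-k}\otimes\zeta_t])\Big|\prec T^{1/2}.
\end{equation}
In Steps 1--5 we assume $H_0$.

\emph{Step 1: Estimated means.} Let $\tilde U=T^{-1/2}\sum_t\zeta_t$ and $\tilde U^*=T^{-1/2}\sum_tW_t\zeta_t$. We have $\mu_t-\mu_s=O(1/T)$ for $1\le s,t\le T$. For $h<t\le T$, the expectation $\E[Y_{t-h}\otimes Y_t]$ varies with $t$ by $O(\ell/T)$ if $h\le\ell$, and it is negligible otherwise. The average $\bar Y$ satisfies $\bar Y\prec T^{-1/2}$. Hence $\hat Z_{t,h}=\xi_{t,h}+g_h+e_{t,h}$ with a deterministic $g_h$, where $e_{t,-1}\prec1/T$ and
\[
e_{t,h}+\bar Y\otimes Y_t+Y_{t-h}\otimes\bar Y\prec1/T,\qquad h\ge0.
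\]
Lemma~\ref{lem:mom}(b) gives $\sum_tc_{t,h}\otimes e_{t,h}\prec1$ and $r_{t,h}:=\hat Z_{t,h}-\bar Z_h-\xi_{t,h}\prec(T-h_+)^{-1/2}$. The covariance matrix of $(W_t)$ has operator norm at most $m$. Given the data, $U_{T,h}^*-\tilde U_h^*$ is therefore Gaussian with second moment at most $mT^{-1}\sum_t\|r_{t,h}\|^2\prec m/T$. Since $\sum_tc_{t,h}=0$, we conclude that
\begin{equation}\label{eq:plug}
\|U_T-\tilde U\|_{\max}\prec T^{-1/2},\qquad\|U_T^*-\tilde U^*\|_{\max}\prec(m/T)^{1/2}.
\end{equation}

\emph{Step 2: Smooth test functions.} We adapt the smooth maximum used by \citet{CCK} to Hilbert norms. Let $\beta\ge1$, $\psi(z)=(1+\|z\|^2)^{1/2}$ and
\[
M_a(x)=\max_h(\|x_h\|-a_h),\qquad F_a(x)=\log\sum_h\exp\{\psi(\beta x_h)-\beta a_h\},
\]
where indices with $a_h=\infty$ are omitted. Then $0\le F_a-\beta M_a\le\lambda_T:=1+\log(T+1)$. Fix a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $s_T=(\lambda_T+1)/\beta$,
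\begin{equation}\label{eq:sand}
\ind(M_a\le-s_T)\le\chi(F_a+1)\le\ind(M_a\le0)\le\chi(F_a-\lambda_T)\le\ind(M_a\le s_T).
\end{equation}
Let $\phi$ be either of the two smooth functions in \eqref{eq:sand}. The partial derivatives of $y\mapsto\log\sum_he^{y_h}$ of orders one to three have absolute sums bounded by a constant. The first three derivatives of $\psi$ are bounded, and $D^2\psi(z)=\psi(z)^{-1}I-\psi(z)^{-3}z\otimes z$. By the chain rule,
\begin{equation}\label{eq:der}
|D^k\phi(x)[y,\dots,y]|\le C\beta^k\|y\|_{\max}^k\quad(k\le3),\qquad|\tr(D^2\phi(x)\Delta)|\le C\beta^2|\Delta|.
\end{equation}

\emph{Step 3: Gaussian comparison.} Divide $\{1,\dots,T\}$ into $N=\lfloor T^{1/3}\rfloor$ consecutive intervals $J_i$ of length at most $2T/N$. Let $V_i=T^{-1/2}\sum_{t\in J_i}\zeta_t$, and let $\Gc_{i-1}$ be generated by the observations before $J_i$. Lemma~\ref{lem:mom}(b) and \eqref{eq:f1} give $\|V_i\|_{\max}\prec N^{-1/2}$ and $\|\E[V_i\mid\Gc_{i-1}]\|_{\max}\prec T^{-1/2}$. Furthermore,
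\[
\big|\E[V_i\otimes V_i\mid\Gc_{i-1}]-\E[V_i\otimes V_i]\big|\prec T^{-1/2}.
\]
Indeed, \eqref{eq:f2} handles the pairs $s,t\in J_i$ with $|s-t|\le\ell$. The other pairs are negligible by \eqref{eq:f1}, after conditioning on $\Fc_{\min(s,t)}$.

Let $\Gamma_i\sim\Nc(0,\E[V_i\otimes V_i])$ be independent of each other and of the data, and let $G=\sum_i\Gamma_i$. Replace $V_N,\dots,V_1$ successively by $\Gamma_N,\dots,\Gamma_1$. In step $i$, expand $\phi$ to second order around $\sum_{j<i}V_j+\sum_{j>i}\Gamma_j$ and condition on $\Gc_{i-1}$ and $(\Gamma_j)_{j>i}$. Since also $\|\Gamma_i\|_{\max}\prec N^{-1/2}$, \eqref{eq:der} yields
\[
\sup_a|\E\phi(\tilde U)-\E\phi(G)|\prec\beta^3N(T^{-1/2}+N^{-3/2})\prec\beta^3T^{-1/6}.
\]

Given the data, $\tilde U^*$ is centred Gaussian with covariance
\[
\Sigma^*=T^{-1}\sum_{s,t}(1-|s-t|/m)_+\,\zeta_s\otimes\zeta_t.
\]
By \eqref{eq:f1} and \eqref{eq:f2}, the part with $|s-t|\le\ell$ differs from the covariance $\Sigma$ of $G$, in the norm $|\cdot|$, by an amount $\prec T^{-1/2}+m^{-1}+N/T$. For the other pairs, apply Lemma~\ref{lem:mom}(a) to
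\[
\Psi_t=\Big(\sum_{s<t-\ell}(1-(t-s)/m)_+\,\zeta_{s,h}\Big)\otimes\zeta_{t,h'}
\]
and, for $h=h'$, to its trace. Here $\Psi_t\prec\sqrt m$ by Lemma~\ref{lem:mom}(b), and $\E_{t-\ell}\Psi_t$ is negligible. Thus $|\Sigma^*-\Sigma|\prec m^{-1}+(m/T)^{1/2}$. Gaussian interpolation and \eqref{eq:der} give $|\E^*\phi(\tilde U^*)-\E\phi(G)|\le C\beta^2|\Sigma^*-\Sigma|$.

Now take $\beta=T^c$ with $c=\min(1/20,\eta_0/5)$. In view of \eqref{eq:plug},
\begin{equation}\label{eq:smooth}
\sup_a\big\{|\E\phi(U_T)-\E\phi(G)|+|\E^*\phi(U_T^*)-\E\phi(G)|\big\}\to0\quad\text{in probability}.
\end{equation}

\emph{Step 4: Anti-concentration.} We show that
\begin{equation}\label{eq:anti}
\sup_{a\in[a_*,\infty]^{T+1}}\pr(-s_T<M_a(G)\le s_T)\to0.
\end{equation}
The functions $c_{t,h}$ are differences of monotone functions with values in $[0,1]$, so they lie in a compact subset of $L^2([0,1])$. Together with Lemma~\ref{lem:trunc}, this gives for every $\eta>0$ orthogonal projections $\Pi_h$ of rank at most $p=p(\eta)$ with $\|(I-\Pi_h)\zeta_{t,h}\|_2\le\eta$. By \eqref{eq:f1},
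\begin{equation}\label{eq:tight}
\E\|G_h\|^2\le C,\qquad\E\|(I-\Pi_h)G_h\|^2\le\frac{2\eta}T\sum_{1\le s\le t\le T}\|\E_s\zeta_{t,h}\|_2\le C\eta.
\end{equation}
So the eigenvalues of the covariance of $G_h$ beyond the first $p$ sum to at most $C\eta$.

Let $\sigma=1/\log T$ and $N_h=\sup\{\langle G_h,f\rangle:\|f\|\le1,\ \var\langle G_h,f\rangle\le\sigma^2\}$. Expansion in the eigenbasis gives $\E N_h\le\sigma\sqrt p+\sqrt{C\eta}$. Hence $\max_h\E N_h\to0$. The Gaussian concentration inequality $\pr(N_h>\E N_h+x)\le e^{-x^2/(2\sigma^2)}$, its analogue for $\|G_h\|$ and a union bound show that, with probability tending to one,
\[
\max_hN_h\le a_*/2\qquad\text{and}\qquad\max_h\|G_h\|\le\tfrac12\log T.
\]
On this event, for large $T$ and $|s|\le s_T$, the inequality $M_a(G)\le s$ is equivalent to
\begin{equation}\label{eq:poly}
\langle G_h,f\rangle\le a_h+s\quad\text{whenever }a_h\le\log T,\ \|f\|\le1\text{ and }\var\langle G_h,f\rangle>\sigma^2.
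\end{equation}

The probability of \eqref{eq:poly} is Lipschitz in $s\in[-s_T,s_T]$ with constant $C\log^3T$, by the following argument of \citet{Naz}. By separability and monotone limits it suffices to consider finitely many constraints. They require a standard normal vector to lie in a polyhedron. Its facets $A$ lie in hyperplanes at distances $\rho_A\in(0,2\sigma^{-1}\log T]$ from the origin and move with speed at most $1/\sigma$. The derivative of the probability is thus at most $\sigma^{-1}\sum_A\gamma(A)$, where $\gamma$ is Gaussian surface measure. The outward normal half-cylinders over the facets have disjoint interiors. The one over $A$ has Gaussian measure $\gamma(A)\int_0^\infty e^{-\rho_Ax-x^2/2}\diff x\ge\gamma(A)/(1+\rho_A)$. Hence $\sum_A\gamma(A)\le1+2\sigma^{-1}\log T$, as required.

Since $s_T\log^3T\to0$, \eqref{eq:anti} follows. By \eqref{eq:sand}, \eqref{eq:smooth} and \eqref{eq:anti}, both probabilities in part (a) are uniformly close to $\pr(M_a(G)\le0)$. This proves the first assertion.

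\emph{Step 5: The $p$-value.} Let $v_k=\tr\cov(X_0^{(u)},X_k^{(u)})$, which does not depend on $u$. For a non-degenerate series, $v_0>0$. Take $h=4\ell$. For $h<s,t\le T$ with $|s-t|\le\ell$, mixing and (D1) give
\[
\E\langle\xi_{s,h},\xi_{t,h}\rangle=v_{|s-t|}^2+O(\ell/T),\qquad\langle c_{s,h},c_{t,h}\rangle=\|c_{t,h}\|^2+O(\ell/T).
\]
The other pairs are negligible. Therefore $\E\|G_h\|^2\ge v_0^2T^{-1}\sum_t\|c_{t,h}\|^2-o(1)=v_0^2/6-o(1)$. By \eqref{eq:tight}, the largest eigenvalue of the covariance of $G_h$ is bounded away from zero. For large $T$, the distribution function $\Phi_T$ of $\|G\|_{\max}$ is thus continuous and satisfies $\Phi_T(x)\le Cx$. As $a_*$ is arbitrary, the distribution function of $\Sc_T$ and, in probability, the conditional one of $\Sc_T^*$ are uniformly close to $\Phi_T$ on $\R$. Hence $p_T=1-\Phi_T(\Sc_T)+o_\pr(1)$ is asymptotically uniform.

\emph{Step 6: Alternatives.} We always have $\E^*\|U_{T,h}^*\|^2\le mT^{-1}\sum_t\|\hat Z_{t,h}-\bar Z_h\|^2\prec m$, so $\Sc_T^*\prec\sqrt m$. Suppose that $H_0$ fails. If $g(u)=\E X_0^{(u)}$ is not constant, take $h=-1$. Otherwise take $h\ge0$ such that $g(u)=\cov(X_0^{(u)},X_h^{(u)})$ is not constant. By (D1) and Lemma~\ref{lem:mom}(b), $T^{-1/2}U_{T,h}$ converges in probability to the function $u\mapsto\int_0^ug-u\int_0^1g$. This function is nonzero, since $g$ is continuous. So $\Sc_T\ge c'\sqrt T$ with probability tending to one, for some $c'>0$, and (D2) gives $p_T\to0$ in probability.
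\end{proof}

\end{document}
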